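# A short proof of the genus one formula for asymptotic tropical refined invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomme and Mével proved that the genus one asymptotic refined invariant of a smooth, $h$-transverse, horizontal polygon is $p(x)^\chi(g_{\max}-12E_2(x))$. We give a short proof. The refined invariants of all genera are coefficients of one explicit product. Genus zero is obtained by setting its auxiliary variables equal to $1$, and genus one by differentiating once. The proof also gives an explicit range of validity and covers polygons with singular corners.

## 1. Introduction

Let $\Delta$ be a convex lattice polygon. Throughout, $\Delta$ is *$h$-transverse*, meaning that its primitive outer normals have the form $(0,\pm1)$ or $(\pm1,k)$. It is also *horizontal*, meaning that it has a top and a bottom side.

Let $\Delta$ have $\chi$ corners, $g_{\max}$ interior lattice points and $\kappa$ boundary lattice points. The *index* $k_C$ of a corner $C$ is the absolute determinant of the two adjacent primitive normals. The polygon is *smooth* if all indices are $1$. It then corresponds to an ample class $\beta$ on a smooth toric surface $X$ of Euler characteristic $\chi$. The lattice lengths of its sides are the intersection numbers of $\beta$ with the toric divisors.

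Let $BG_g(q)$ be the genus $g$ tropical refined invariant of $\Delta$ [BG1, IM]. Clearing denominators and shifting gives the polynomial
$$N_g(x)=x^{g_{\max}-g}(1-x)^{\kappa+2g-2}\,BG_g(x),$$
denoted $\widetilde{BG}{}^X_g(\beta)$ in [BM1]. Put
$$p(x)=\prod_{n\ge1}\frac1{1-x^n},\qquad E_2(x)=\sum_{n\ge1}\frac{nx^n}{1-x^n}=\sum_{n\ge1}\frac{x^n}{(1-x^n)^2}.$$

### Known results

Itenberg and Mikhalkin [IM] showed that $N_g(0)=\binom{g_{\max}}g$. Brugallé and Jaramillo Puentes [BJ] proved that each coefficient is eventually polynomial in $\beta$, for a family of surfaces including the Hirzebruch surfaces. Mével [M] proved that $N_0$ tends to $\prod_Cp(x^{k_C})$ as the sides become long.

The main theorem of Blomme and Mével [BM1] states that, in the smooth case, the genus one asymptotic refined invariant is
$$AR_1^X=p(x)^\chi\big(g_{\max}-12E_2(x)\big).$$
This means that $N_1$ agrees with the right side modulo any given power of $x$ once all sides are long enough. Their proof, in Sections 4 and 5 of [BM1], is the only one I know.

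### What is new

We give a much shorter proof, of the following stronger statement.

**Theorem 1.** *Suppose that every side of $\Delta$ has lattice length at least $\ell\geq 1$. Then, modulo $x^\ell$,*
$$N_0\equiv\prod_Cp(x^{k_C}),\qquad N_1\equiv N_0\cdot\Big(g_{\max}-12E_2(x)+\sum_Ck_C\big(E_2(x)-E_2(x^{k_C})\big)\Big).$$
*In particular, if $\Delta$ is smooth, then $N_0\equiv p(x)^\chi$ and $N_1\equiv p(x)^\chi(g_{\max}-12E_2(x))$.*

The genus one formula for singular corners was left open in [BM1, §1.3]. The range is also better. For the coefficient of $x^i$ we need sides longer than $i$, whereas the genus one argument of [BM1] needs sides longer than $2i$ and horizontal sides longer than $3i$.

The modulus cannot be raised to $x^{\ell+1}$ in general. The square of side $2$ has $N_1=(1-x)^8=1-8x+28x^2-\cdots$, while the formula gives $1-8x-70x^2+\cdots$.

The proof in [BM1] builds genus one floor diagrams by adding an edge to genus zero diagrams. This requires a choice of spanning tree ("nerve"), an auxiliary weight cut-off and fractional multiplicities. The resulting function is then integrated over genus zero diagrams, using measures on spaces of words and averaged "leak functions". Hirzebruch surfaces are treated first and general polygons afterwards.

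None of this is needed here. We impose the balancing condition by extracting a coefficient, instead of solving it. The edges can then be chosen independently, and the count in every genus is a product of geometric series (Proposition 3). The only result we quote for Theorem 1 is the floor diagram formula (2), which [BM1] also takes as the definition of $BG_g$.

Section 5 is not needed for Theorem 1. It derives the two remaining results of [BM1] from the same product.

**Credit.** Reading a marked diagram as a word is an idea of [BM1, §4]. The corner factors $p(x^k)$ occur in [LO] and [M]. Imposing balancing by coefficient extraction is familiar from Feynman integrals for tropical curves, as in [BGM]. Splitting an edge weight into $1$ plus an $x$-adically small term is also used in [BM1, BM2].

## 2. Floor diagrams

Let $a$ be the height of $\Delta$. Let $\omega_0,\dots,\omega_a$ be its widths at integer heights, from bottom to top, and put $b=\omega_0$, $\bar b=\omega_a$. **Unless stated otherwise, the indices $m$ and $j$ in sums and products run over $1,\dots,a-1$.** We have
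$$g_{\max}=\sum_m(\omega_m-1),\qquad \kappa=b+\bar b+2a.$$
Also $a\ge\ell$, and $\omega_m\ge\min(b,\bar b)\ge\ell$ by convexity.

Let $\mathcal L$ be the multiset containing $k$ as many times as the lattice length of the side with outer normal $(-1,k)$. Define $\mathcal R$ likewise with $(1,k)$. Then $b-\omega_m$ is the sum of the $m$ smallest elements of $\mathcal L$ and the $m$ smallest elements of $\mathcal R$.

The four corners on the horizontal sides have index $1$. We call the others *lateral*. Their indices are the differences between consecutive distinct values in $\mathcal L$ and in $\mathcal R$. So, with $\delta=-\min\mathcal L-\min\mathcal R$ and $\bar\delta=\max\mathcal L+\max\mathcal R$,
$$\omega_m=b+\delta m,\quad \omega_{a-m}=\bar b+\bar\delta m\quad(m\le\ell),\qquad\quad \delta+\bar\delta=\sum_{C\text{ lateral}}k_C.\tag{1}$$

A *floor diagram* is a connected acyclic oriented graph with $a$ vertices, called floors. Its bounded edges have positive integer weights $w(e)$. It also has $b$ incoming ends (*sources*) and $\bar b$ outgoing ends (*sinks*), all of weight $1$. The elements of $\mathcal L$ and $\mathcal R$ are distributed among the floors, one of each per floor. At each floor, the incoming weight minus the outgoing weight must equal the sum of these two elements.

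The genus $g$ is the first Betti number, so there are $a-1+g$ bounded edges. A *marking* is a total order on the floors and edges that extends the partial order given by the orientation. The floor diagram formula [BrM, BG1, BG2] is
$$BG_g(q)=\sum_{\mathcal D}\ \prod_{e\text{ bounded}}\left(\frac{q^{w(e)/2}-q^{-w(e)/2}}{q^{1/2}-q^{-1/2}}\right)^2,\tag{2}$$
where the sum is over isomorphism classes of marked floor diagrams of genus $g$. Equivalently, $N_g=\sum_{\mathcal D}\mu(\mathcal D)$, where
$$\mu(\mathcal D)=x^{\operatorname{codeg}\mathcal D}(1-x)^{b+\bar b}\prod_{e\text{ bounded}}(1-x^{w(e)})^2,\qquad \operatorname{codeg}\mathcal D=\sum_m\omega_m-\sum_{e\text{ bounded}}w(e).$$

**From now on we compute modulo $x^\ell$. In particular $x^a=0$.** We use variables $z_1,\dots,z_{a-1}$, and write $\partial_m=\partial/\partial z_m$ and $\mathbf 1=(1,\dots,1)$.

For an ordering $\lambda$ of a multiset of integers, let $d_m(\lambda)\ge0$ be the sum of its first $m$ entries minus the sum of its $m$ smallest entries. Summing over the distinct orderings $L$ of $\mathcal L$ and $R$ of $\mathcal R$, put
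$$S=\sum_{L,R}\ \prod_m(xz_m)^{d_m(L)+d_m(R)}.$$

**Lemma 2.** *We have $x^m\partial_mS=x^{a-m}\partial_mS=0$ and $S(\mathbf 1)=\prod_{C\text{ lateral}}p(x^{k_C})$.*

*Proof.* Let $\lambda$ order a multiset with values $s_0<\dots<s_r$, each repeated at least $\ell$ times. The sum of all the $d_m(\lambda)$ equals
$$c(\lambda):=\sum_{i<i'}\max(\lambda_i-\lambda_{i'},0).$$
Indeed, both vanish for the increasing ordering, and both drop by $\lambda_i-\lambda_{i+1}$ when a descent $\lambda_i>\lambda_{i+1}$ is swapped. Moreover:

$(*)$ *If the last $n$ entries are not all maximal, or the first $n$ are not all minimal, then $c(\lambda)>\ell-n$.*

This holds because a non-maximal entry among the last $n$ comes after at least $\ell-n+1$ copies of $s_r$; the other case is symmetric. If $d_m(\lambda)\ne0$, then $(*)$ applies to the first $m$ entries and to the last $a-m$. This proves the first claim.

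For the second, we show $\sum_\lambda x^{c(\lambda)}=\prod_{i=1}^rp(x^{s_i-s_{i-1}})$ by induction on $r$, the case $r=0$ being trivial. Let $\lambda^-$ be $\lambda$ with the copies of $s_r$ deleted. For each copy of $s_r$, count the smaller entries after it; these numbers form a partition $\pi$. The pair $(\lambda^-,\pi)$ determines $\lambda$, and with $k=s_r-s_{r-1}$,
$$c(\lambda)\ge c(\lambda^-)+k|\pi|.$$
Take any pair for which the right side is less than $\ell$. It comes from some $\lambda$, because $|\pi|<\ell$. By $(*)$, the last $|\pi|$ entries of $\lambda^-$ equal $s_{r-1}$, so equality holds. Hence $\sum_\lambda x^{c(\lambda)}=p(x^k)\sum_{\lambda^-}x^{c(\lambda^-)}$ modulo $x^\ell$. ∎

## 3. The product formula

Define
$$F_m=\sum_{w\ge1}(1-x^w)^2\sum_{1\le i\le m\le j\le a-1}\big(x^{j-i}z_i\cdots z_j\big)^w\qquad(1\le m\le a-1),$$
$$B_m=(1-x)\sum_{j=m}^{a-1}x^jz_1\cdots z_j\qquad(0\le m\le a-1).$$
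Since $B_0\equiv1\pmod x$, it is invertible. A bar denotes the mirror image, obtained by replacing $z_j,b,\delta$ by $z_{a-j},\bar b,\bar\delta$. Put
$$y_m=B_m/B_0,\qquad Y_m=y_m+\bar y_{a-m}.$$
Write $[z^\omega]$ for the coefficient of $\prod_mz_m^{\omega_m}$.

**Proposition 3.** *Modulo $x^\ell$,*
$$\sum_{g\ge0}N_g\,u^{a-1+g}=[z^\omega]\ S\,B_0^{\,b}\,\bar B_0^{\,\bar b}\prod_m\frac1{1-Y_m-uF_m}.\tag{3}$$

*Proof.* Number the floors $1,\dots,a$ in the order of the marking. They cut the marking into *gaps* $0,\dots,a$, where gap $m$ lies after floor $m$ and before floor $m+1$. Gaps $1,\dots,a-1$ are *inner*.

An edge from floor $i$ to floor $j+1$ *crosses* the gaps $i,\dots,j$ and *skips* $\operatorname{sk}(e)=j-i$ floors. For a source we take $i=0$, and for a sink $j=a$. Each edge is marked in one of the gaps it crosses.

A marked diagram is therefore given by orderings $L,R$ and, for each gap, the ordered list of the edges $(w,i,j)$ marked there. These data must define a connected graph and satisfy the balancing condition
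$$d_m(L)+d_m(R)+\sum_{e\text{ crossing gap }m}w(e)=\omega_m\qquad(0\le m\le a).\tag{4}$$
A bounded edge crosses $\operatorname{sk}(e)+1$ inner gaps, and an end crosses $\operatorname{sk}(e)$. Summing (4) over the inner gaps thus gives
$$\operatorname{codeg}\mathcal D=\sum_m\big(d_m(L)+d_m(R)\big)+\sum_ew(e)\operatorname{sk}(e).\tag{5}$$

Connectedness may be ignored. Indeed, if no edge joins floors $m$ and $m+1$, then every edge crossing gap $m$ skips a floor. By (4) and (5), the codegree is then at least $\omega_m\ge\ell$, so $\mu=0$.

By (5), $\mu$ is a product of one factor for $(L,R)$ and one for each edge. Give each bounded edge an extra factor $u$, and record the left side of (4), for each inner gap, as the exponent of $z_m$. The orderings then contribute $S$. A single edge marked in gap $m$ contributes $uF_m$ if it is bounded, $B_m$ if it is a source, and $\bar B_{a-m}$ if it is a sink. Taking $[z^\omega]$ imposes (4) for the inner gaps.

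For $m=0$, condition (4) says that there are $b$ sources. If $n$ of them are marked in inner gaps, then gap $0$ contributes $B_0^{b-n}$. We write this as a global factor $B_0^b$ times a factor $B_0^{-1}$ for each of those $n$ sources. The constraint $n\le b$ may be ignored, because each of them carries a factor $x$. Sinks are treated in the same way.

The lists in the inner gaps are now arbitrary and independent, and the list in gap $m$ contributes $\sum_{n\ge0}(Y_m+uF_m)^n$. ∎

## 4. Proof of Theorem 1

### Extracting the coefficient

Call a polynomial *small* if each of its monomials $x^n\prod z_m^{n_m}$ has all $n_m\le n$. Small polynomials form a ring. By the geometric series, a small polynomial congruent to $1$ modulo $x$ has a small inverse. So $S$, $B_0$, $\bar B_0$ and $(1-Y_m)^{-1}$ are small. Write
$$F_m=h_m+G_m,\qquad h_m=\sum_{w\ge1}z_m^w.$$
Then $G_m$ is small too, since its $w$-th term is divisible by $x^w$ and has degree at most $w$ in each $z_j$.

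As $x^\ell=0$, a small polynomial $Q$ has degree less than $\ell\le\omega_m$ in $z_m$. For $n\ge1$, the coefficients of $z_m^n$ in $1$, $h_m$, $h_m^2$ are $0$, $1$, $n-1$. Hence
$$[z_m^{\omega_m}]\,Q=0,\qquad[z_m^{\omega_m}]\,h_mQ=Q\big|_{z_m=1},\qquad[z_m^{\omega_m}]\,h_m^2Q=(\omega_m-1-\partial_m)Q\big|_{z_m=1}.\tag{6}$$

Expand the $m$-th factor in (3) as $\sum_{k\ge0}u^k(h_m+G_m)^k(1-Y_m)^{-k-1}$. By the first rule in (6), only terms containing every $h_m$ survive. Put
$$P=S\,B_0^{\,b}\,\bar B_0^{\,\bar b}\prod_j(1-Y_j)^{-2}.$$
The surviving coefficients of $u^{a-1}$ and $u^a$ are
$$P\prod_jh_j\qquad\text{and}\qquad\sum_m\frac{P\,(h_m+2G_m)}{1-Y_m}\prod_jh_j.$$
The other two rules now give
$$N_0=P(\mathbf 1),\qquad N_1=\sum_m\big(\omega_m-1+2G_m-\partial_m\big)\frac P{1-Y_m}\ \bigg|_{z=\mathbf 1}.\tag{7}$$

### Evaluating at $z=\mathbf 1$

Since $x^m$ divides $y_m$ and $x^a=0$, we have $1-Y_m=(1-y_m)(1-\bar y_{a-m})$. So
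$$P=SA\bar A,\qquad A=B_0^{\,b}\prod_j(1-y_j)^{-2}.$$
Put $e_n=x^n/(1-x^n)$, so that $1+e_n=1/(1-x^n)$, and write $\partial_m\log f$ for $\partial_mf/f$. In the rest of this section everything is evaluated at $z=\mathbf 1$, after differentiation. Summing geometric progressions gives
$$B_j=y_j=x^j,\qquad\partial_mB_j=x^{\max(j,m)}\qquad(0\le j\le a-1),$$
$$G_m=\sum_{w\ge1}\big((1-x^{mw})(1-x^{(a-m)w})-1\big)=-e_m-e_{a-m}.$$

**Genus zero.** We get $A=\bar A=p(x)^2$, so $N_0=p(x)^4S(\mathbf 1)=\prod_Cp(x^{k_C})$ by Lemma 2.

**Genus one.** Dividing the second formula of (7) by the first gives
$$\frac{N_1}{N_0}=\sum_m(1+e_m+e_{a-m})\big(\omega_m-1-\partial_m\log S-\alpha_m-\bar\alpha_{a-m}\big),\tag{8}$$
where $\alpha_m=2e_m+\partial_m\log\dfrac A{1-y_m}$. We have $\partial_m\log B_0=x^m=(1-x^m)e_m$ and
$$\frac{\partial_my_j}{1-y_j}=\frac{x^{\max(j,m)}-x^{j+m}}{1-x^j}=(1-x^m)\,e_{\max(j,m)}.$$
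Therefore
$$\alpha_m=2e_m+(1-x^m)\Big((b+1)e_m+2\sum_je_{\max(j,m)}\Big).$$

This is divisible by $x^m$, so $e_{a-m}\alpha_m=e_m\bar\alpha_{a-m}=0$. Also $e_m\partial_mS=e_{a-m}\partial_mS=0$ by Lemma 2. Thus (8) becomes
$$\frac{N_1}{N_0}=g_{\max}-\sum_m\partial_m\log S+T+\bar T,\qquad T=\sum_m\big((\omega_m-1)e_m-(1+e_m)\alpha_m\big),\tag{9}$$
where $\bar T$ is the same sum with $\omega_{a-m}$ and $\bar\alpha_m$.

Since $e_m=0$ for $m\ge\ell$, (1) gives $\omega_me_m=(b+\delta m)e_m$ for all $m$. The terms in $b$ cancel, leaving
$$T=\delta\sum_mme_m-2\Big(\sum_me_m+\sum_{j,m}e_{\max(j,m)}\Big)-2\sum_me_m(1+e_m).$$
The first and last sums are the two expressions for $E_2(x)$. There are $2n-1$ pairs $(j,m)$ with maximum $n$, so the middle bracket is $\sum_n2ne_n=2E_2(x)$. Hence
$$T=(\delta-6)E_2(x),\qquad\text{and by symmetry}\qquad\bar T=(\bar\delta-6)E_2(x).$$

Finally, $S$ is a polynomial in the products $xz_m$, so Lemma 2 gives
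$$\sum_m\partial_m\log S=x\frac d{dx}\log S(\mathbf 1)=\sum_{C\text{ lateral}}k_CE_2(x^{k_C}).$$
Substituting into (9) and using $\delta+\bar\delta=\sum_{C\text{ lateral}}k_C$, we obtain
$$\frac{N_1}{N_0}=g_{\max}-12E_2(x)+\sum_{C\text{ lateral}}k_C\big(E_2(x)-E_2(x^{k_C})\big).$$
The other four corners have index $1$ and add nothing to the sum. This proves Theorem 1. ∎

## 5. The two other results of Blomme and Mével

### The coefficient of $x$ in all genera

**Corollary 4** ([BM1, §3]). *Let $\Delta$ be smooth, with all sides of length at least $2$. Put $t=1/(1+u)$ and $v=u/(1+u)$. Then*
$$\sum_{g\ge0}u^g\,[x^1]N_g=(1+u)^{g_{\max}}\big(-\beta^2v^3+2(K_X\cdot\beta)v^2t+\chi t-K_X^2vt^2\big).$$

*Proof.* Take $\ell=2$, so that $x^2=0$. By Lemma 2, $S=1+xS_1$, where $S_1$ is a linear form whose coefficients sum to $\chi-4$. We have $SB_0^b\bar B_0^{\bar b}=1+xU$ and $Y_m+uG_m=xV_m$, where
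$$U=S_1+b(z_1-1)+\bar b(z_{a-1}-1),\qquad V_m=uz_m(z_{m-1}+z_{m+1}-2),$$
with the convention $z_0=z_a=1/u$. The right side of (3) is therefore
$$[z^\omega]\ \Big(1+xU+x\sum_m\frac{V_m}{1-uh_m}\Big)\prod_j\frac1{1-uh_j}.$$
For $n\ge1$,
$$[z_m^n]\frac1{1-uh_m}=u(1+u)^{n-1},\qquad[z_m^n]\frac1{(1-uh_m)^2}=u(1+u)^{n-1}\big(2+(n-1)v\big).$$
The polynomials $U$ and $V_m$ have degree at most one in each $z_j$, and $z_m$ divides $V_m$. So each factor $z_j$ is replaced by $t$, and the required series is $(1+u)^{g_{\max}}\,\Xi$, with
$$\Xi=U(t,\dots,t)+\sum_mV_m(t,\dots,t)\big(2+(\omega_m-2)v\big).$$
Here $V_m(t,\dots,t)=-2v^2+t^2(1_{m=1}+1_{m=a-1})$. By (1), $\omega_1+\omega_{a-1}=b+\bar b+\chi-4$. Using $t=1-v$, we find
$$\begin{aligned}\Xi&=(\chi-4)t-(b+\bar b)v-2v^2\big((a-1)(2-v)+g_{\max}v\big)+t^2\big(4+(b+\bar b+\chi-8)v\big)\\&=-(2g_{\max}-2+\kappa)v^3-2\kappa v^2t+\chi t-(12-\chi)vt^2.\end{aligned}$$
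The standard identities $\kappa=-K_X\cdot\beta$, $\beta^2=2g_{\max}-2+\kappa$ and $K_X^2=12-\chi$ finish the proof. ∎

### Göttsche–Schroeter invariants

The appendix of [BM1] treats the following variant $N_{g,s}$. One multiplies $\mu$ by $\big(\frac{1+x}{1-x}\big)^s$. One keeps only the diagrams in which each pair of marks $\{1,2\},\dots,\{2s-1,2s\}$ lies on an edge and an adjacent floor, or on two edges that both enter or both leave the same floor.

**Corollary 5.** *Under the hypothesis of Theorem 1, assume also that $b\ge\ell+2s$. Then, modulo $x^\ell$,*
$$N_{0,s}\equiv N_0,\qquad N_{1,s}\equiv N_1+\frac{2sx}{1-x}N_0.$$

*Proof.* If $\mu\ne0$, fewer than $\ell$ sources are marked in inner gaps. So the first $2s$ marks lie on sources in gap $0$, and paired sources must enter the same floor. Each pair contributes
$$\hat B=(1-x^2)\sum_{j=0}^{a-1}(x^jz_1\cdots z_j)^2$$
in place of $B_0^2$. Thus $A$ is multiplied by the small polynomial $(\hat B/B_0^2)^s$. At $\mathbf 1$ this factor equals $1$, and its logarithmic derivative in $z_m$ is $-2sx^m(1-x^m)$. So $N_0$ is unchanged, $\alpha_m$ remains divisible by $x^m$, and $T$ increases by $\sum_m2sx^m=2sx/(1-x)$. ∎
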